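\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Br{\mathrm{Br}}
\def\Tr{\mathrm{Tr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Res{\mathrm{Res}}
\def\Sc{\mathrm{Sc}}
\def\Ff{\mathcal{F}}

\begin{document}

\title[Brauer indecomposability of Scott modules]
{An elementary proof of a criterion for the Brauer indecomposability
of Scott modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a $p$-subgroup of a finite group $G$ whose fusion system is
saturated and controlled by $N_G(P)$. Kessar, Koshitani and Linckelmann
characterised the Brauer indecomposability of the Scott module
$\Sc(G,P)$ in terms of Scott modules of the groups $N_P(Q)C_G(Q)$, for
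$Q\leq P$. We give a short proof of their theorem using invariant
matrices, the augmentation map and Fitting's lemma. No vertex theory is
needed. The same argument proves the criterion of Ishioka and Kunugi
for arbitrary saturated fusion systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of prime characteristic $p$ and $G$ a finite group.
For a $p$-permutation $kG$-module $M$ and a $p$-subgroup $Q$ of $G$,
the Brauer construction produces a $kN_G(Q)$-module $M(Q)$. As in
\cite{KKM}, we call $M$ {\it Brauer indecomposable} if every $M(Q)$ is
indecomposable or zero over $kC_G(Q)$. This condition arises when
local equivalences of blocks are glued to a stable equivalence. For a
$p$-subgroup $P$ of $G$, the {\it Scott module} $\Sc(G,P)$ is the
indecomposable direct summand of $k[G/P]$, unique up to isomorphism,
which has a trivial quotient. The purpose of this note is to give an
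elementary proof of the following theorem of Kessar, Koshitani and
Linckelmann.

\begin{thm}[{\cite[Theorem 1.1]{KKL}}] \label{main}
Let $G$ be a finite group and $P$ a $p$-subgroup such that $\Ff_P(G)$
is saturated and equal to $\Ff_P(N_G(P))$. The following are
equivalent.
\begin{enumerate}
\item[{\rm (i)}] The module $\Sc(G,P)$ is Brauer indecomposable.
\item[{\rm (ii)}] For each $Q\leq P$, the restriction of
$\Sc(N_P(Q)C_G(Q),N_P(Q))$ to $C_G(Q)$ is indecomposable.
\end{enumerate}
\end{thm}

Kessar, Kunugi and Mitsuhashi had shown that saturation implies (i)
when $P$ is abelian \cite[Theorem 1.2]{KKM}. The two extensions of
that result obtained in \cite{KKL} follow quickly from
Theorem~\ref{main}, and we prove them as well.

\begin{thm}[{\cite[Theorem 1.2]{KKL}}] \label{sufficient}
With $G$ and $P$ as in Theorem~\ref{main}, the module $\Sc(G,P)$ is
Brauer indecomposable provided that each $Q\leq P$ satisfies one of
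these conditions:
\begin{enumerate}
\item[{\rm (a)}] $N_P(Q)=QC_P(Q)$;
\item[{\rm (b)}] $C_G(Q)$ is $p$-nilpotent.
\end{enumerate}
\end{thm}

Write $\Delta H=\{(h,h)\mid h\in H\}$ for any group $H$.

\begin{crl}[{\cite[Corollary 1.3]{KKL}}] \label{diagonal}
If $P$ is a Sylow $p$-subgroup of a finite group $G$ and each
$Q\leq P$ satisfies {\rm (a)} or {\rm (b)}, then
$\Sc(G\times N_G(P),\Delta P)$ is Brauer indecomposable.
\end{crl}

\begin{rmk}
The proof in \cite{KKL} is a downward induction on $Q$, with
$M=\Sc(G,P)$. The case $Q=P$ is quoted from \cite[Lemma 4.3]{KKM}. For
$Q<P$, a form of a theorem of Kawai \cite{Ka} provides a Scott summand
of $M(Q)$. Other summands are excluded by locating their vertices and
applying the Burry--Carlson--Puig theorem, and a further Mackey
argument descends from $N_G(Q)$ to $N_P(Q)C_G(Q)$. Ishioka and Kunugi
\cite[Theorem 1.3]{IK} later proved a criterion for all saturated
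fusion systems, in terms of the groups $N_G(Q)$. Their argument, which
is written out again in Wu's refinement \cite[Theorem 1.2]{Wu1}, also
starts from \cite[Lemma 4.3]{KKM} and analyses the vertices of the
summands of $M(Q)$. The extension to endopermutation Scott modules in
\cite{Wu2} follows the same plan.

We keep the downward induction, but never decompose $M(Q)$. We show
instead that its augmentation-preserving endomorphisms are invertible
(Lemma~\ref{key}). Two maps of sets then identify $M(Q)$ with the local
Scott module. The case $Q=P$ needs no separate treatment, and vertices,
the Green correspondence, the Mackey formula and the theorems of Kawai
and Burry--Carlson--Puig are not used.

The tools are classical. The Brauer homomorphism for permutation
modules goes back to Scott \cite{Sco}; see also Brou\'e \cite{Br}.
Lemma~\ref{extend} is a matrix form of the identity
$\Br_Q\circ\Tr_Q^G=\Tr_Q^{N_G(Q)}\circ\Br_Q$ (see \cite[\S 11]{Th2}),
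which also underlies the Burry--Carlson--Puig theorem. The averaging in
Lemma~\ref{key} amounts to an easy finite-dimensional case of a theorem
of Bergman and Isaacs \cite{BI}. The use of the augmentation reflects
the description of Scott modules as relative projective covers
\cite{Th1}. These steps are all proved directly below.
\end{rmk}

Section 2 contains two lemmas on the $G$-set $G/P$, and Section 3 the
proofs of the results above. Modules are finite-dimensional left
modules. Unlike \cite{KKL}, we do not assume that $k$ is algebraically
closed. We write ${}^gH=gHg^{-1}$, and $Y^S$ for the set of fixed
points of a group $S$ on a set $Y$. The Jacobson radical of an algebra
$B$ is $J(B)$. The fusion system $\Ff_P(G)$ has the subgroups of $P$ as
objects and the maps induced by conjugation in $G$ as morphisms. In the
proof of Theorem~\ref{main}, saturation is used only through the Sylow
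axiom for $P$, which says that $|N_G(P):PC_G(P)|$ is prime to $p$; see
\cite[Definition I.2.2]{AKO}.

\section{Lemmas}

We begin by describing Scott modules and the Brauer construction by
matrices. For a finite set $Y$, let $\eta:kY\to k$ be the augmentation,
which sends each $y\in Y$ to $1$. We identify a linear endomorphism $a$
of $kY$ with its matrix, so that $ay=\sum_x a(x,y)x$. If a group $H$
acts on $Y$, then $a$ is $kH$-linear exactly when it is
{\it $H$-invariant}, that is, constant on the $H$-orbits of
$Y\times Y$. If $a$ is invariant under a $p$-group $S$, let $a_S$ be
its submatrix on $Y^S\times Y^S$. For $S$-invariant $a,b$ and
$\lambda\in k$ we have
\begin{equation} \label{sub}
(ab)_S=a_Sb_S, \qquad\qquad
\eta a=\lambda\eta \ \Longrightarrow\ \eta a_S=\lambda\eta .
\end{equation}
Indeed, for $x,y\in Y^S$ the terms of $\sum_w a(x,w)b(w,y)$ and of
$\sum_w a(w,y)$ are constant on $S$-orbits, so only the fixed points
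$w$ contribute.

From now on $P$ is a $p$-subgroup of $G$, and we set $X=G/P$ and
$M=\Sc(G,P)$. Since $\Hom_{kG}(kX,k)=k\eta$, we can write $M=e(kX)$
for a primitive idempotent $e$ of $\End_{kG}(kX)$ with $\eta e=\eta$.
For a $p$-subgroup $Q$ of $G$, the image of $X^Q$ is a basis of
$(kX)(Q)$; see \cite[\S 1]{Br} or \cite[(27.6)]{Th2}. In this basis
$e$ induces the matrix $e_Q$, so
$$M(Q)=e_Q(kX^Q), \qquad \eta e_Q=\eta .$$
Thus $M(Q)\neq 0$ if and only if $X^Q\neq\emptyset$, that is, if and
only if $Q$ is conjugate to a subgroup of $P$. In that case $\eta$ is
non-zero on $M(Q)$, so an endomorphism $a$ of $M(Q)$ with $\eta a=0$
cannot be invertible. For $H\leq N_G(Q)$ we identify
$\End_{kH}(M(Q))$ with the algebra of $H$-invariant matrices $a$ on
$X^Q$ satisfying $a=e_Qae_Q$.

\begin{lmm} \label{extend}
Let $Q\leq P$ and $N=N_G(Q)$. Let $a$ be an $N$-invariant matrix on
$X^Q$ such that $a_S=0$ for all $p$-subgroups $S$ with $Q<S\leq N$.
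Then $a=b_Q$ for some $G$-invariant matrix $b$ on $X$.
\end{lmm}

\begin{proof}
Suppose that $a(x,y)\neq 0$. The stabiliser $D$ of $(x,y)$ in $G$ is a
$p$-group containing $Q$, and $a_{N_D(Q)}\neq 0$. Hence $N_D(Q)=Q$,
which forces $D=Q$. If $g\in G$ and $Q$ also fixes $(gx,gy)$, then
$Q\leq{}^gD={}^gQ$, so $g\in N$ and $a(gx,gy)=a(x,y)$. Therefore $a$
is constant on the intersection of $X^Q\times X^Q$ with each $G$-orbit
of $X\times X$. Let $b$ take that value on the whole orbit, and the
value $0$ on orbits for which the intersection is empty.
\end{proof}

The hypotheses on the fusion system enter only through the next lemma.

\begin{lmm} \label{orbits}
Assume that $\Ff_P(G)$ is saturated and equal to $\Ff_P(N_G(P))$. Let
$Q\leq P$, and set $N=N_G(Q)$, $R=N_P(Q)$ and $L=RC_G(Q)$. Then every
$L$-orbit of $X^Q$ is isomorphic to $L/R$, and $L$ is a normal subgroup
of $N$ of index prime to $p$.
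\end{lmm}

\begin{proof}
If $gP\in X^Q$, then $g^{-1}Qg\leq P$, so by hypothesis $g=ch$ with
$c\in C_G(Q)$ and $h\in N_G(P)$. The $L$-orbit of $gP$ thus contains
$hP$, whose stabiliser in $L$ is $L\cap P=R$.

Taking $g\in N$ gives $N=C_G(Q)K$, where $K=N\cap N_G(P)$. Since $K$
normalises $R$ and $C_G(Q)$, the group $L$ is normal in $N$, and $N/L$
is a quotient of $K/RC_G(P)$. As $RC_G(P)=K\cap PC_G(P)$, this last
group embeds in the $p'$-group $N_G(P)/PC_G(P)$.
\end{proof}

\section{Proof of the main result}

Call a subgroup $Q$ of $P$ {\it admissible} if $M(S)$ is
indecomposable or zero over $kC_G(S)$ for every $p$-subgroup $S$ of $G$
with $|S|>|Q|$. The following lemma holds with no assumption on
$\Ff_P(G)$.

\begin{lmm} \label{key}
Let $Q\leq P$ be admissible, and let $L$ be a normal subgroup of
$N=N_G(Q)$ of index prime to $p$. Then every $kL$-endomorphism $u$ of
$M(Q)$ with $\eta u=\eta$ is invertible.
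\end{lmm}

\begin{proof}
Set $I=\{a\in\End_{kL}(M(Q))\mid \eta a=0\}$. This is an ideal of the
algebra $B=ke_Q+I$, and $N/L$ acts on $B$ and $I$ by conjugation. Since
$e_Q-u\in I$, it suffices to show that $I\subseteq J(B)$. The image of
$I$ in the semisimple algebra $B/J(B)$ is generated by a unique central
idempotent $z$, which is therefore fixed by $N/L$. Averaging a preimage
of $z$ in $I$ over the $p'$-group $N/L$, we obtain an $N$-invariant
element $a\in I$ with image $z$. We must show that $z=0$.

Let $S$ be a $p$-subgroup with $Q<S\leq N$. By \eqref{sub}, and because
$C_G(S)\leq N$, the matrix $a_S$ is a $kC_G(S)$-endomorphism of $M(S)$
with $\eta a_S=0$. As $Q$ is admissible, Fitting's lemma shows that
$a_S$ is nilpotent. Replacing $a$ by a power does not change its image
$z$, so we may assume that $a_S=0$ for all such $S$.

By Lemma~\ref{extend} we have $a=b_Q$ with $b$ a $G$-invariant matrix.
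Replacing $b$ by $ebe$, we may assume that $b\in\End_{kG}(M)$. Since
$a$ is not invertible on $M(Q)$, the endomorphism $b$ is not invertible
on $M$. But $M$ is indecomposable, so $b$ is nilpotent. Hence $a$ is
nilpotent, and $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q\leq P$ be admissible, and set $R=N_P(Q)$ and $L=RC_G(Q)$. We
claim that
\begin{equation} \label{local}
\Res^{N_G(Q)}_L(M(Q))\cong\Sc(L,R).
\end{equation}
By Lemma~\ref{orbits} there are maps of $L$-sets $X^Q\to L/R$ and
$L/R\to X^Q$. Their linear extensions preserve $\eta$, and so do the
inclusions and projections of the summands $M(Q)$ of $kX^Q$ and
$\Sc(L,R)$ of $k[L/R]$. Composing them gives $kL$-homomorphisms
$$M(Q)\xrightarrow{\ \alpha\ }\Sc(L,R)\xrightarrow{\ \beta\ }M(Q)$$
with $\eta\beta\alpha=\eta$. By Lemmas \ref{orbits} and \ref{key}, the
map $\beta\alpha$ is invertible. So the non-zero $kL$-module $M(Q)$ is
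isomorphic to a direct summand of the indecomposable module $\Sc(L,R)$,
which proves \eqref{local}.

If (i) holds, then every $Q\leq P$ is admissible, and \eqref{local}
gives (ii). If (i) fails, choose a $p$-subgroup $Q$ of $G$ of largest
order such that $M(Q)$ is decomposable over $kC_G(Q)$. After
conjugation we have $Q\leq P$. Then $Q$ is admissible, and
\eqref{local} shows that (ii) fails at $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
We verify condition (ii) of Theorem~\ref{main}. Let $Q\leq P$, and set
$C=C_G(Q)$, $R=N_P(Q)$ and $L=RC$. In case (a) we have $L=QC$. As $Q$
acts trivially on $L/R$, the module $\Sc(L,R)$ stays indecomposable
over $kC$.

In case (b), set $T=O_{p'}(C)$, a normal subgroup of $L$. Since
$|TR:R|$ is prime to $p$, the module $W=k[L/TR]$ is a direct summand of
$k[L/R]$. The $p$-group $C/T$ acts transitively on $L/TR$, so $W$ has
simple socle over $kC$ and is indecomposable over $kC$. In particular
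$W$ is an indecomposable $kL$-module with a trivial quotient, so
$W\cong\Sc(L,R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diagonal}]
Let $H=N_G(P)$ and $Q\leq P$. An element $(g,h)$ of $G\times H$ which
conjugates $\Delta Q$ into $\Delta P$ acts on $\Delta Q$ as $(h,h)$
does. Thus $\Ff_{\Delta P}(G\times H)=\Ff_{\Delta P}(\Delta H)$, where
$\Delta H$ has $\Delta P$ as a normal Sylow $p$-subgroup. This fusion
system is therefore saturated and controlled by the normaliser of
$\Delta P$. Condition (a) passes from $Q$ to $\Delta Q$. So does (b),
because $C_{G\times H}(\Delta Q)\leq C_G(Q)\times C_G(Q)$. Now apply
Theorem~\ref{sufficient}.
\end{proof}

\begin{rmk}
Assume only that $\Ff_P(G)$ is saturated. The criterion of Ishioka and
Kunugi \cite[Theorem 1.3]{IK} states that $M$ is Brauer indecomposable
if and only if $\Sc(N_G(Q),N_P(Q))$ is indecomposable over $kQC_G(Q)$,
or equivalently over $kC_G(Q)$, for every fully normalised $Q\leq P$.
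This follows from the same proof with $L=N=N_G(Q)$.

Indeed, every subgroup of $P$ is conjugate to a fully normalised one,
so we need only supply maps of $N$-sets in both directions between
$X^Q$ and $N/R$, for $Q$ fully normalised and $R=N_P(Q)$. The orbit of
the coset $P$ is isomorphic to $N/R$, which gives one map. For the
other, let $gP\in X^Q$ and $Q'=g^{-1}Qg$. By saturation there is
$h\in G$ with ${}^hQ'=Q$ and ${}^hN_P(Q')\leq R$; see
\cite[I.2.5 and I.2.6]{AKO}. Then $hg^{-1}\in N$, so $hP$ lies in the
$N$-orbit of $gP$, and its stabiliser in $N$ is ${}^hN_P(Q')\leq R$.
Hence every $N$-orbit of $X^Q$ maps to $N/R$, as required.
\end{rmk}

\end{document}
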